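# A short proof of the three-user private index coding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan, Ravi, Mishra, Dey, Karamchandani and Prabhakaran proved that scalar linear codes and time sharing achieve the whole rate region of every private index coding problem with at most three users. Their proof tabulates 19 graphs and 78 extreme points. We give a proof with no list of graphs and no vertex enumeration. It uses one parameter per user: the fraction of its message that the user can learn without its private key. We also give a short, self-contained proof of their theorem that randomization does not enlarge the rate region.

## 1. Introduction

In private index coding [1, 2], a server broadcasts to users who hold side information and secret keys. Each user must recover its own message and learn nothing about the other messages it lacks. The main capacity result of [1] is the following.

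**Three-user theorem** ([1, Section V-B]). *For at most three users, the rate region is achievable using scalar linear codes and time sharing.*

**The known proof.** The only proof I know is the one in [1, Appendix B]. It establishes six converse bounds, three of them tailored to particular graphs. For each of the 3 two-vertex and 16 three-vertex digraphs, it then lists the resulting polyhedron, its vertices, and a code for each vertex. One must check 78 codes and also check that each vertex list is complete.

**What is new.** We prove the theorem in the original model, with vanishing error and vanishing leakage rate, over every finite field.

- One converse argument, valid for every graph and any number of users, extracts a vector $q\in[0,1]^N$ from an arbitrary code (Section 3).
- One construction gives a scalar linear code $C_Q$ for each set $Q$ of users (Section 4).
- Choosing $Q$ at random with marginals $q$ meets the converse. This step has two cases (Section 5).

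Eliminating $q$ gives a single formula for all the regions (Section 6). Section 7 reproves two results of [1] that hold for any number of users: the feasibility criterion, and the fact that randomization does not help. The proof of the latter replaces a four-stage reduction by one sampling step and averaging.

**Credit.** The chain-rule argument along an acyclic set is due to Bar-Yossef, Birk, Jayram and Kol [3]; see [4] for its weighted form. Clique and cycle codes are standard in index coding. Masking messages before index coding appears in [1], as does the left inequality in (5) below. Section 5 uses the matroid greedy algorithm [5], and Section 7 uses the exponential sampling construction of Li and El Gamal [6]. We prove everything we need from these sources.

## 2. Model and statement

Fix a finite field $\mathbb F$ and take logarithms to base $|\mathbb F|$. The messages $X_1,\dots,X_N$ are uniform on $\mathbb F^n$, and $X$ denotes all of them. User $i$ wants $X_i$ and knows $X_{S_i}$, where $i\notin S_i$. Put
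$$A_i=S_i\cup\{i\},\qquad V_i=[N]\setminus A_i .$$

Each nonempty proper subset $B\subset[N]$ has a uniform key $K_B$ of entropy $nR_B$, known to the server and the users in $B$. All messages and keys are independent. We use the following notation.

- $P_i=K_{\{i\}}$ is the *private key* of user $i$, and $r_i$ is its rate.
- $L$ is the collection of *shared keys*, those with $|B|\ge2$. User $i$ holds the subcollection $L_i$.
- $s_i$ is the total rate of the shared keys that user $i$ **lacks**.

For $N=3$, user $k$ lacks exactly one shared key, the one held by the other two users. Thus $r_1,r_2,r_3,s_1,s_2,s_3$ are precisely the six key rates. For $N\le2$ there are no shared keys, and for $N=1$ there is no private key either. We give absent keys rate zero.

The server broadcasts a function $M$ of the messages and keys, with at most $|\mathbb F|^{nR}$ values. User $i$ decodes from $(M,X_{S_i},L_i,P_i)$. In an *$\varepsilon$-code*, the probability that some user errs is at most $\varepsilon$, and each user's *leakage* satisfies
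$$I(X_{V_i};M\mid X_{S_i},L_i,P_i)\le n\varepsilon .$$
A $0$-code is *perfect*, and a code with $n=1$ is *scalar*.

The digraph $G$ has an arc $i\to j$ whenever $j\in S_i$. The rate region $\mathcal R(G)$ is the closure of the set of tuples $(R,(R_B))$ that admit an $\varepsilon$-code for every $\varepsilon>0$.

A vertex set is *acyclic* if it contains no directed cycle, and a *digon* is a cycle of length two. Let $a(D)$ be the largest size of an acyclic subset of $D$. For a vector $q$, write $q(J)=\sum_{i\in J}q_i$.

**Theorem 1.** *Let $N\le3$. For a nonnegative rate tuple, the following are equivalent.*

**(a)** *The tuple lies in $\mathcal R(G)$.*

**(b)** *There is $q\in[0,1]^N$ such that*
$$r_i\ge 1-q_i\quad\text{for all } i,\tag{1}$$
$$s_k\ge q(J)\quad\text{for all } k \text{ and all acyclic } J\subseteq V_k,\tag{2}$$
$$R\ge \sum_i(1-q_i)+q(J)\quad\text{for all acyclic } J\subseteq[N].\tag{3}$$

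**(c)** *The tuple is coordinatewise at least a convex combination of rate tuples of perfect scalar linear codes.*

The implication (c)⇒(a) is time sharing. Run the codes on disjoint coordinates with independent keys, ignore surplus key, pad the broadcast, and take the closure. We prove (a)⇒(b)⇒(c), which gives the three-user theorem.

## 3. The converse: (a) implies (b)

This section holds for every $N$. Take an $\varepsilon$-code with $\varepsilon\le1/2$, and put $\eta=2\varepsilon+h(\varepsilon)$, where $h$ is the binary entropy function. Then
$$I(X_i;M\mid X_{S_i},L_i,P_i)\ge n(1-\eta),\qquad I(X_{V_i};M\mid X_{A_i},L_i,P_i)\le n\eta.\tag{4}$$
Indeed, Fano's inequality gives $H(X_i\mid M,X_{S_i},L_i,P_i)\le n\varepsilon+h(\varepsilon)$, and conditioning on $X_i$ increases the leakage by at most this entropy.

If $U,Z,Z'$ are mutually independent, then
$$I(U;M\mid Z)\ \le\ I(U;M\mid Z,Z')\ \le\ I(U;M\mid Z)+H(Z'),\tag{5}$$
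because the middle term minus the first equals $I(U;Z'\mid M,Z)$.

Now define
$$\boxed{\,q_i=\frac1n\, I(X_i;M\mid X_{S_i},L_i)\,}\ \in[0,1].$$
This is the fraction of $X_i$ that user $i$ can learn without $P_i$. We need two facts about it.

First, the private key must supply the rest of the message. By the chain rule and (4),
$$nq_i+I(P_i;M\mid X_{A_i},L_i)=I(X_i,P_i;M\mid X_{S_i},L_i)\ge n(1-\eta).\tag{6}$$

Second, the $q_i$ add along acyclic sets. If $J\subseteq D\subseteq[N]$ and $J$ is acyclic, then
$$I(X_D;M\mid X_{[N]\setminus D},L)\ge n\,q(J).\tag{7}$$
To see this, expand by the chain rule. List $D\setminus J$ first, and then list $J$ so that each $i$ comes after $S_i\cap J$. The term for $i\in J$ is conditioned on at least $X_{S_i}$ and $L_i$, so by (5) it is at least $nq_i$.

The three bounds now follow. By (6),
$$nr_i\ge I(P_i;M\mid X_{A_i},L_i)\ge n(1-q_i-\eta).$$
For acyclic $J\subseteq V_k$, we apply (7), both sides of (5), and (4):
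$$
\begin{aligned}
n\,q(J)&\le I(X_{V_k};M\mid X_{A_k},L,P_k)\\
&\le I(X_{V_k};M\mid X_{A_k},L_k,P_k)+ns_k\ \le\ n(\eta+s_k).
\end{aligned}
$$
For any acyclic $J$, we apply the chain rule, followed by (7), (5) and (6):
$$
\begin{aligned}
nR&\ge I(X;M\mid L)+\sum_i I(P_i;M\mid X,L,P_1,\dots,P_{i-1})\\
&\ge n\,q(J)+n\sum_i(1-q_i-\eta).
\end{aligned}
$$

Let $\varepsilon\to0$ and pass to a subsequence along which $q$ converges. This gives (1)–(3). By compactness of $[0,1]^N$, condition (b) is also preserved under limits of rate tuples. ∎

## 4. One code for each set of users

**Lemma 2.** *Let $N\le 3$ and $Q\subseteq[N]$. There is a perfect scalar linear code $C_Q$ with*
$$r_i=\mathbf 1[i\notin Q],\qquad s_k=a(Q\cap V_k),\qquad R=N-|Q|+a(Q),\tag{8}$$
*provided that (8) gives absent keys rate zero. For $N=3$ this proviso is vacuous.*

*Proof.* **Masking.** For each $k$ and each $i\in Q\cap V_k$, take a fresh symbol $U_{k,i}$ of the shared key that $k$ lacks. Set
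$$Y_i=X_i+P_i\quad(i\notin Q),\qquad Y_i=X_i+\sum_{k:\ i\in V_k}U_{k,i}\quad(i\in Q).$$

**Broadcast.** Send each $Y_i$ with $i\notin Q$. Encode $Y_Q$ into $a(Q)$ symbols as follows.

- If $a(Q)=|Q|$, send all of $Y_Q$.
- If $a(Q)=|Q|-1$, choose a cycle $i_1,\dots,i_m$ in $Q$. Send the $m-1$ differences $Y_{i_t}-Y_{i_{t+1}}$ for $1\le t<m$, and send any remaining symbol uncoded.
- If $a(Q)=|Q|-2$, then $Q$ consists of three users who all know one another's messages. Send $Y_1+Y_2+Y_3$.

In each case, for $j\in Q$, the broadcast and $Y_{S_j\cap Q}$ determine $Y_j$.

**Decoding.** The symbol $U_{k,i}$ is known to every user except $k$. Hence user $j$ knows the whole mask of every $i\in A_j\cap Q$. A user $j\in Q$ can therefore compute $Y_{S_j\cap Q}$, recover $Y_j$, and unmask it. A user $j\notin Q$ subtracts $P_j$ from $Y_j$.

**Privacy.** Fix a user $k$. For each $i\in V_k$, the symbol $Y_i$ contains a pad that $k$ lacks and that occurs in no other $Y_j$, namely $P_i$ or $U_{k,i}$. Let $Z$ consist of all key symbols other than these pads. Given $(X,Z)$, the vector $Y_{V_k}$ is uniform. So $(Y_{V_k},X_{A_k},Z)$ is independent of $X_{V_k}$. This triple determines the broadcast and everything user $k$ holds, so the leakage is zero.

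**Key count.** The code has the required $R$ and $r_i$, and has $s_k=|Q\cap V_k|$. This equals $a(Q\cap V_k)$ unless $V_k=\{i,j\}\subseteq Q$ is a digon.

In that event $S_k=\varnothing$, so $\{i,j\}$ is the only cycle of $G$. The broadcast consists of $Y_k$ and
$$Y_i-Y_j=X_i-X_j+(U_{k,i}-U_{k,j}).$$
Hand out the single uniform symbol $U_{k,i}-U_{k,j}$ in place of the two pads. Everyone can still decode, no one sees more than before, and (8) holds. ∎

## 5. Mixing the codes: (b) implies (c)

**Lemma 3.** *Let $N\le3$ and $q\in[0,1]^N$. There is a random set $Q$ with $\Pr(i\in Q)=q_i$ such that, for each $D\in\{[N],V_1,\dots,V_N\}$,*
$$\mathbb E\,a(Q\cap D)=q(J_D)\quad\text{for some acyclic }J_D\subseteq D.$$

*Proof.* Let $\tau$ be uniform on $[0,1)$.

*Case 1: $G$ does not have exactly two digons.* We claim that within any vertex set, all inclusion-maximal acyclic subsets have the same size. If two had different sizes, they would be nonempty proper subsets, so they would be a singleton and a pair in a three-element set. The singleton would form a digon with each other vertex, and the remaining pair would be acyclic. That gives exactly two digons.

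Relabel so that $q_1\ge\dots\ge q_N$, and let $Q=\{i:\tau<q_i\}$. Construct $J_D$ by scanning $D$ in increasing order and keeping a vertex whenever the kept set stays acyclic. Since $Q$ is an initial segment, $J_D\cap Q$ is an inclusion-maximal acyclic subset of $D\cap Q$. Thus $a(D\cap Q)=|J_D\cap Q|$. Take expectations.

*Case 2: $G$ has exactly two digons, say $\{1,3\}$ and $\{2,3\}$.* On the circle $\mathbb R/\mathbb Z$, give users $1,2,3$ the arcs
$$[0,q_1),\qquad[q_1,q_1+q_2),\qquad[0,q_3).$$
Let $Q$ be the set of users whose arcs contain $\tau$. Each $V_k$ has at most one element, so $J_{V_k}=V_k$ works. Also $a(Q)=|Q\cap\{1,2\}|+\mathbf 1[Q=\{3\}]$, and therefore
$$\mathbb E\,a(Q)=q_1+q_2+\max(0,\,q_3-q_1-q_2)=\max(q_1+q_2,\,q_3).$$
Both $\{1,2\}$ and $\{3\}$ are acyclic, so one of them serves as $J_{[3]}$. ∎

Now suppose (b) holds, and draw $Q$ as in Lemma 3. The expected values of the three expressions in (8) are
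$$1-q_i,\qquad q(J_{V_k}),\qquad \sum_i(1-q_i)+q(J_{[N]}).$$
By (1)–(3), these are at most $r_i$, $s_k$ and $R$. In particular, any absent key has expected use zero, so the proviso of Lemma 2 holds with probability one. The distribution of $Q$ gives the convex combination required in (c). **This proves Theorem 1.** ∎

## 6. The region explicitly

The tables in [1] also give explicit inequalities. These follow by eliminating $q$.

**Corollary 4.** *Let $N\le3$ and put $p_i=\max\big(\{0\}\cup\{1-s_k: i\in V_k\}\big)$. Then $\mathcal R(G)$ consists of the nonnegative tuples satisfying*
$$s_k+\sum_{i\in J}r_i\ge|J|\quad\text{for all }k\text{ and all acyclic }J\subseteq V_k,\tag{9}$$
$$R\ge |J|+\sum_{i\notin J}p_i\quad\text{for all acyclic }J\subseteq[N].\tag{10}$$

*Proof.* Inequality (3) can be written as $R\ge|J|+\sum_{i\notin J}(1-q_i)$. Inequalities (1) and (2) give (9). The singleton cases of (2) give $1-q_i\ge p_i$, so (3) gives (10).

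Conversely, assume (9) and (10).

If $G$ is acyclic, take $q_i=\max(0,1-r_i)$, so that (1) holds. Inequality (2) is (9) applied to $\{i\in J:r_i<1\}$. Inequality (3) holds because (10) gives $R\ge N$.

If $G$ has a cycle, then no $V_k$ contains an acyclic pair. Otherwise $k$ would have no outgoing arc and $G$ would be acyclic. Take $q_i=1-p_i$. Then (1) follows from the singleton cases of (9), (2) follows from the definition of $p_i$, and (3) is (10). ∎

For example, the cycle $1\to2\to3\to1$ has the region
$$r_1+s_2\ge1,\quad r_2+s_3\ge1,\quad r_3+s_1\ge1,\quad R\ge2,\quad R+s_k\ge3\ \ (k=1,2,3),$$
as in [1, Table I].

For the path $1\to2\to3$, the corollary gives $r_1+r_2+s_3\ge2$. The table in the arXiv version of [1] prints $r_1+r_3+s_2\ge2$ instead. This is a misprint, since the first vertex listed in that row violates it.

## 7. Two results for any number of users

### Feasibility

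A family $\mathcal K$ of key-holding sets is *feasible* if some point of $\mathcal R(G)$ has $R_B=0$ for all $B\notin\mathcal K$. The following argument is essentially that of [1], shortened by (5).

**Theorem 5** ([1, Section III]). *$\mathcal K$ is feasible if and only if, whenever $i\in V_k$, some $B\in\mathcal K$ contains $i$ but not $k$.*

*Proof.* Let $i\in V_k$, and let $K(j)$ denote all keys of user $j$. By (4) and (5),
$$
\begin{aligned}
n(1-\eta)&\le I\big(X_i;M\mid X_{[N]\setminus\{i\}},K(i),K(k)\big)\\
&\le I\big(X_i;M\mid X_{[N]\setminus\{i\}},K(k)\big)+n\sum_{B\ni i,\ B\not\ni k}R_B .
\end{aligned}
$$
The last mutual information is at most $n\eta$, by the chain rule and (4). So the sum is at least $1$ throughout $\mathcal R(G)$.

Conversely, for each pair with $i\in V_k$, let $U_{k,i}$ be a fresh symbol of such a key $K_B$. Broadcast all the symbols $Y_i=X_i+\sum_{k:\,i\in V_k}U_{k,i}$. User $i$ can remove its mask, and the privacy argument of Lemma 2 applies unchanged. ∎

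### Randomization does not help

In a *randomized code*, the encoder and decoders have private randomness and also share common randomness. These random sources are independent of one another and of the messages and keys. Leakage is measured conditionally on the common randomness.

**Theorem 6** ([1, Section VII]). *For every $N$ and $G$, randomized codes have the same rate region as deterministic codes.*

The proof in [1] first converts to a zero-error code, using the equality of zero-error and vanishing-error index coding rates. It then applies an approximate channel simulation theorem and entropy continuity bounds. We keep its idea of simulating the encoder with common randomness. We simulate exactly, which makes those steps unnecessary. Estimate (11) below is a weak form of the strong functional representation lemma [6, 7], and we prove it directly.

*Proof.* Define the *cost* of a code to be its error probability plus $1/n$ times the sum of its leakages. Take randomized codes of fixed rates with cost tending to zero.

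The cost is an average over the common randomness and the decoders' randomness, so we can fix both without increasing it. We may also assume that $n\to\infty$. Indeed, $\lceil\varepsilon^{-1/2}\rceil$ independent repetitions of an $\varepsilon$-code have the same rates and normalized leakages, and have error $O(\sqrt\varepsilon)$.

Let $Z$ consist of all messages and keys. The encoder is a channel $p(m\mid z)$ with output distribution $p(m)$. Let $W=(W_m)$ be independent exponential variables of mean one, independent of $Z$. Set
$$M=\arg\min_m\frac{W_m}{p(m\mid Z)},\qquad T=\frac{W_M}{p(M\mid Z)},\qquad \Lambda=\sum_m\frac{p(m)}{W_m}.$$
Given $Z=z$, the competing ratios are independent exponentials with rates $p(m\mid z)$, which sum to one. So $M$ has law $p(\cdot\mid z)$, and $T$ is exponential with mean one. In particular, $(Z,M)$ has its original distribution.

Given $W$, the numbers $p(m)/(W_m\Lambda)$ form a probability distribution. Entropy is at most cross-entropy, so
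$$H(M\mid W)\le\mathbb E\log\frac{W_M\Lambda}{p(M)}=I(Z;M)+\mathbb E\log T+\mathbb E\log\Lambda .$$
Jensen's inequality gives $\mathbb E\log T\le0$. Let $n\ge2$ and $\theta=1-1/n$. By subadditivity and concavity of $x^\theta$,
$$\mathbb E\,\Lambda^\theta\le\sum_m p(m)^\theta\,\mathbb E\,W_m^{-\theta}\le\big(|\mathbb F|^{nR}\big)^{1/n}\,\Gamma(1/n)\le n|\mathbb F|^{R}.$$
Hence $\mathbb E\log\Lambda\le\theta^{-1}\log\mathbb E\,\Lambda^\theta\le2(R+\log n)$. Since $W$ is independent of $Z$, and $M$ is a function of $(Z,W)$,
$$I(Z;W\mid M)=H(M\mid W)-I(Z;M)\le2(R+\log n).\tag{11}$$

Write $Z_k=(X_{S_k},L_k,P_k)$. Both $Z_k$ and $X_{V_k}$ are functions of $Z$, so the chain rule gives
$$I(X_{V_k};M\mid Z_k,W)\le I(X_{V_k};M,W\mid Z_k)\le I(X_{V_k};M\mid Z_k)+I(Z;W\mid M).$$

Each fixed value of $W$ defines a deterministic code with the same rates and decoders. Averaged over $W$, its error probability is the original one. By (11), its average cost exceeds the original cost by at most $2N(R+\log n)/n$, which tends to zero. Fix a value of $W$ whose cost is at most the average. ∎
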